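\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}

\title{Hypersmoothness and commuting Borel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the tail equivalence relation of the shift on $\Lambda^{\N^2}$ is hypersmooth when the alphabet $\Lambda$ is finite, and is not hypersmooth when $\Lambda$ is infinite. In particular, the Dougherty--Jackson--Kechris theorem on a single Borel function does not extend to two commuting functions. The positive result rests on a criterion for hypersmoothness which applies to actions of all countable cancellative commutative monoids.
\end{abstract}

\maketitle

\section{Introduction}

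A well known theorem of Dougherty, Jackson, and Kechris \cite[Theorem 8.1]{DJK} says that if $T$ is any Borel function from a standard Borel space to itself, then the relation ``$T^m x = T^n y$ for some $m,n$'' is hypersmooth. For bijections this is the hyperfiniteness of Borel $\Z$-actions. That result extends to $\Z^d$ by work of Weiss (see \cite[Theorem 1.16]{JKL}), and to all countable abelian groups by work of Gao and Jackson \cite{GJ}. For functions which are not invertible, it has been open whether one can go from one function to two commuting ones.

Recall that a Borel equivalence relation is \emph{smooth} if it is Borel reducible to equality on $2^\N$, and \emph{hypersmooth} if it is the union of an increasing sequence of smooth Borel equivalence relations. For relations with countable classes, hypersmooth is the same as hyperfinite \cite[Theorem 5.1]{DJK}. Given a Borel action of a countable commutative monoid $M$ on a standard Borel space $X$, its \emph{tail equivalence relation} relates $x$ and $y$ when $a \cdot x = b \cdot y$ for some $a,b \in M$. The basic example is the shift action of $\N^d$ on $\Lambda^{\N^d}$, given by $(a \cdot x)(p) = x(p+a)$, where the alphabet $\Lambda$ is a standard Borel space. We write $E(\Lambda,d)$ for its tail equivalence relation.

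The hypersmoothness problem for commutative monoids is stated by Shinko, Weilacher, and Yu in \cite[Question 1.4]{SWY}. They proved that bounded-to-one actions are hyperfinite, and related results were obtained by Gao, Hu, and Zou \cite{GHZ} and by Wang \cite{Wang1,Wang2}. These results on bounded-to-one maps do not cover $E(2,2)$, since the two shift maps on $2^{\N^2}$ have uncountable fibers. This relation was recently studied by Schneider \cite{Schneider}. He used Borel chromatic numbers to build marker sets on certain invariant subsets of the free part, proved hypersmoothness on those subsets, and observed that these constructions cannot work on the whole free part.

Our first result settles the case of finite alphabets.

\begin{theorem}\label{finite}
If $\Lambda$ is finite, then $E(\Lambda,2)$ is hypersmooth.
\end{theorem}

The general problem, on the other hand, has a negative answer, already for two commuting continuous maps of the Baire space.

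\begin{theorem}\label{infinite}
The relation $E(\N,2)$ is not hypersmooth. It is not even the union of an increasing sequence of hypersmooth Borel equivalence relations.
\end{theorem}

An infinite alphabet can be coded along an extra coordinate, so these two theorems decide the question for every full shift.

\begin{theorem}\label{all}
Let $|\Lambda| \geq 2$ and $d \geq 1$. Then $E(\Lambda,d)$ is hypersmooth if and only if either $d = 1$, or $d = 2$ and $\Lambda$ is finite.
\end{theorem}

The main case of Theorem \ref{finite} comes from a criterion which places no restriction on fibers or on the number of generators. Call a Borel action of $M$ on $X$ \emph{colorable} if for all distinct $a,b \in M$ there is a Borel function $c$ on $X$ with finite range such that $c(a \cdot x) \neq c(b \cdot x)$ for all $x \in X$.

\begin{theorem}\label{general}
The tail equivalence relation of a colorable Borel action of a countable cancellative commutative monoid is hypersmooth.
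\end{theorem}

We prove this using the idea behind Bowen and Weilacher's definable K\H{o}nig theorem \cite[Lemma 2.1]{BW}. Each stage of their construction makes errors along a barrier. They put the barriers for different stages at different distances from a fixed set, so that the errors do not accumulate. Our stages are the terms of a sequence of partitions, and an error is the separation of two nearby points. There are now infinitely many stages, so we give out the available distances locally, and only to those stages which need one there.

For $M = \N^2$, the passage from colorings to hypersmoothness is in the spirit of \cite{Schneider}. The way we combine scales is modeled on the orthogonal markers of \cite{GJ} and the union theorem of Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMST}. To reach all of $\Lambda^{\N^2}$ we add a dichotomy. On configurations which violate every period arbitrarily far out in the diagonal direction, the shift is colorable. On all other configurations, the problem reduces to the known theorems for $\N$ and $\Z^2$.

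Theorem \ref{infinite} has a separate, Ramsey theoretic proof. Its starting point is the argument of Kechris, Solecki, and Todorcevic \cite{KST} that the shift graph on the infinite subsets of $\N$ has infinite Borel chromatic number. That graph generates a hyperfinite relation, so a stronger obstruction is needed, and we find one which survives increasing unions. Our example has uncountable fibers. We do not decide whether two commuting \emph{countable-to-one} Borel functions always generate a hyperfinite relation.

\section{Proofs}

We begin with the positive results. We will use without comment that hypersmoothness passes down along Borel reductions, and that it can be checked separately on countably many invariant Borel sets which cover the space.

Fix a colorable action of a countable cancellative commutative monoid $M$ on $X$. To prove Theorem \ref{general} we look for Borel maps $g_m$ with $g_m(x) \in M \cdot x$ such that any two equivalent points are separated by only finitely many $g_m$. Say that a function \emph{splits} a set if it is not constant on that set. The first lemma turns an arbitrary bound on the number of maps which split a large set into an absolute bound for a smaller set.

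We regard $M$ as a subset of its group of differences. Let $\Gamma$ be the subgroup generated by a finite set $S \subset M$, with its word metric, and let $B(p,r)$ denote closed balls in $\Gamma$. The set $M \cap \Gamma$ contains arbitrarily large balls, namely $B(r\sum_{a \in S} a, r)$. Since $\Gamma$ is finitely generated and abelian, comparing volumes gives a number $d(\Gamma)$ such that, for every $R \geq 1$, a ball of radius $3R$ contains at most $d(\Gamma)$ points whose pairwise distances exceed $R$.

\begin{lemma}\label{barriers}
Let $N \in \N$ and let $K \subset M \cap \Gamma$ be finite. There are a finite set $L \subset M \cap \Gamma$ and a rule assigning to each finite sequence $g_0,\ldots,g_{m-1}$ of Borel maps $X \to X$ a Borel map $f_m = f[g_0,\ldots,g_{m-1}] \colon X \to X$ such that:
\begin{enumerate}
\item $f_m(x) \in L \cdot x$ for all $x$.
\item If each set $L \cdot x$ is split by at most $N$ of the maps $g_0,\ldots,g_n$, then each set $K \cdot x$ is split by at most $d(\Gamma)$ of the maps $g_0 \circ f_0,\ldots,g_n \circ f_n$.
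\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r \geq 1$ with $K \subset B(0,r)$, and let $R = 2r(N+1)$. If $c'$ witnesses colorability for $a,b$, then the function $x \mapsto c'(b \cdot x)$ distinguishes $p \cdot x$ from $q \cdot x$ for all $p,q \in M$ with $p - q = a - b$. Taking a product of finitely many such functions, we get a Borel $c \colon X \to \{1,\ldots,k\}$ with $c(p \cdot x) \neq c(q \cdot x)$ whenever $p,q \in M \cap \Gamma$ and $0 < \dist(p,q) \leq 4R$. Choose $t$ so that the ball $L = B(t,(k+9)R)$ is contained in $M \cap \Gamma$.

Fix $x$, and give each $p \in M \cap \Gamma$ the color $c(p \cdot x)$. Build $P \subset M \cap \Gamma$ by going through the colors in order, adding each point which is not within distance $R$ of a point already added. Distinct points of $P$ are more than $R$ apart, and every point of $M \cap \Gamma$ is within $R$ of $P$. Whether $q \in P$ depends only on the colors in $B(q,kR)$. For $q \in P \cap B(t,3R)$ let
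\[
i_m(q) = \min\bigl(N,\ |\{m' < m : g_{m'} \text{ splits } B(q,6R) \cdot x\}|\bigr).
\]
The barrier around $q$ at stage $m$ is placed at radius
\[
\rho_m(q) = R + 2r\, i_m(q) \in [R,2R].
\]
For $p \in B(t,r)$, let $\varphi_m^x(p)$ be the point of least color among those $q \in P \cap B(t,3R)$ with $\dist(p,q) \leq \rho_m(q)$. Such points exist, and they have distinct colors since they lie in $B(p,2R)$. Set $f_m(x) = \varphi_m^x(t) \cdot x$. This map is Borel and satisfies (1).

The computation of $\varphi_m^x(p)$ looks only at the points $u \cdot x$ with $u$ in the ball $B(p,(k+8)R) \subset L$, and it commutes with translations. Hence
\[
f_m(a \cdot x) = \varphi_m^x(t+a) \cdot x \qquad \text{for } a \in K.
\]

Assume the hypothesis of (2), and suppose $g_m \circ f_m$ splits $K \cdot x$. Then $\varphi_m^x$ is not constant on $t + K$. So there is some $q \in P \cap B(t,3R)$ such that $t+K$ has points both inside and outside $B(q,\rho_m(q))$, and therefore
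\[
\dist(t,q) - r \leq \rho_m(q) < \dist(t,q) + r.
\]
Given $q$, these inequalities allow at most one value of $i_m(q)$. Moreover $\varphi_m^x(t+K) \subset B(t,3R) \subset B(q,6R)$, so $g_m$ splits $B(q,6R) \cdot x$. Since $B(q,6R) \subset L$, at most $N$ indices $m \leq n$ have this last property, and they receive distinct values of $i_m(q)$. Thus $q$ determines $m$. There are at most $d(\Gamma)$ choices of $q$, which gives (2).
\end{proof}

The bound $d(\Gamma)$ depends on neither $N$ nor $K$. This lets us apply the lemma at infinitely many scales, with each application supplying the hypothesis for the one below it.

\begin{proof}[Proof of Theorem \ref{general}]
List $M$ as $a_0 = 0, a_1, a_2, \ldots$. Let $\Gamma_k$ be generated by $a_0,\ldots,a_k$, and let $d_k = d(\Gamma_k)$. We define finite sets $K_k, L_k \subset M \cap \Gamma_k$ by recursion, starting from $K_0 = \{0\}$. Given $K_k$, let $L_k$ and the rule $f^k[\,\cdot\,]$ be given by Lemma \ref{barriers} for $\Gamma_k$, $K_k$, and $N = d_{k+1}+1$. Then put
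\[
K_{k+1} = L_k \cup \bigl(\{a_0,\ldots,a_{k+1}\} + L_0 + \cdots + L_k\bigr).
\]

Next define Borel maps $g_m^k$ for $k \leq m$, by recursion on $m$ and, for fixed $m$, by downward recursion on $k$. Let $g_m^m$ be the identity, and for $k < m$ let
\[
g_m^k = g_m^{k+1} \circ f^k[g_{k+1}^{k+1},\ldots,g_{m-1}^{k+1}].
\]

We claim that for $k \leq n$, each set $K_k \cdot x$ is split by at most $d_k+1$ of the maps $g_k^k,\ldots,g_n^k$. This is trivial for $k = n$. Suppose it holds for $k+1$. As $L_k \subset K_{k+1}$, Lemma \ref{barriers} shows that at most $d_k$ of $g_{k+1}^k,\ldots,g_n^k$ split $K_k \cdot x$, and $g_k^k$ adds at most one more. This proves the claim. Since $n$ was arbitrary, the same bound holds for the whole sequence $(g_m^k)_{m \geq k}$.

Let $g_m = g_m^0$. For $m \geq k$ we have $g_m = g_m^k \circ h$ for a map $h$ with $h(y) \in (L_0 + \cdots + L_{k-1}) \cdot y$ for all $y$. Both $h(x)$ and $h(a_k \cdot x)$ lie in $K_k \cdot x$. So $g_m(x) = g_m(a_k \cdot x)$ for all but finitely many $m$. Since also $g_m(x) \in M \cdot x$, two points $x,y$ are tail equivalent if and only if $g_m(x) = g_m(y)$ for all large $m$. The relations ``$g_m(x) = g_m(y)$ for all $m \geq n$'' are smooth and increase with $n$, so we are done.
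\end{proof}

Now let $\Lambda$ be finite and $X = \Lambda^{\N^2}$. For nonzero $v \in \Z^2$, the set of places where $x \in X$ violates the period $v$ is
\[
D_v(x) = \{p \in \N^2 : p + v \in \N^2 \text{ and } x(p) \neq x(p+v)\}.
\]
Let $Y_v$ be the set of $x$ for which $D_v(x)$ contains a sequence $(i_n,j_n)$ with $j_n \to \infty$ and $i_n/j_n \to 1$. This is an $E(\Lambda,2)$-invariant Borel set.

A violation far out near the diagonal can be seen from every point near the origin, and so it can be used to tell those points apart. The difficulty is that neighboring points need not agree on which scale to look at. We therefore use all scales at once, and repair the seams between them with a fixed number of extra colors. Call a sequence \emph{proper} if its consecutive terms are distinct.

\begin{lemma}\label{coloring}
Let $a,b \in \N^2$ be distinct and let $v = a - b$. There is a Borel $c \colon Y_v \to \{0,\ldots,9\}$ with $c(a \cdot x) \neq c(b \cdot x)$ for all $x \in Y_v$.
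\end{lemma}

\begin{proof}
Let $Q_s = [2^s, 8 \cdot 2^s]^2 \cap \Z^2$. We only consider $s \geq s_0$, where $s_0 \geq 1$ is large enough that $(2s+2)\|v\|_\infty \leq 2^s$ for all such $s$. For $x \in X$ and $-s-2 \leq n \leq 2s+2$, let $\lambda_s^x(n) \in \Lambda^{Q_s}$ be the pattern $q \mapsto x(q+nv)$.

We shrink the alphabet of this sequence by the method of Cole and Vishkin \cite{CV}. Write the letters as binary strings of length $\ell$. Replace each term except the last by the first position at which it differs from its successor, together with its own bit in that position, using a default value if the two terms are equal. Then drop the last term. This preserves properness and leaves at most $2\ell$ letters. We start with $2^{O(4^s)}$ letters, so if $s_0$ is large, $s$ repetitions leave at most six. We obtain a sequence $u_s^x \colon [-s-2,s+2] \to \{0,\ldots,5\}$, which is proper if $\lambda_s^x$ is, and in which $u_s^x(n)$ is a fixed function of $\lambda_s^x(n),\ldots,\lambda_s^x(n+s)$.

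If $x \in Y_v$, then for infinitely many $s$ there is a point $p \in D_v(x)$ in $[2 \cdot 2^s, 7 \cdot 2^s]^2$. For such $s$, the patterns $\lambda_s^x(n)$ and $\lambda_s^x(n+1)$ always differ at $p - nv \in Q_s$. So $u_s^x$ is proper for infinitely many $s$.

Given $u \colon [-s-2,s+2] \to \{0,\ldots,5\}$ and $w \colon [-s-1,s+1] \to \{0,\ldots,9\}$, let $I$ be the set of $n \in [-s-1,s+1]$ such that $u(n)$ differs from both $u(n-1)$ and $u(n+1)$. Define $u * w$ on $[-s,s]$ by
\[
(u * w)(n) =
\begin{cases}
u(n) & \text{if } n \in I, \\
\min(\{6,7\} \setminus \{w(n+1)\}) & \text{if } n \notin I,\ n-1 \in I, \\
\min(\{8,9\} \setminus \{w(n-1)\}) & \text{if } n, n-1 \notin I,\ n+1 \in I, \\
w(n) & \text{otherwise.}
\end{cases}
\]
If $u$ is proper, then $u * w$ is the restriction of $u$, whatever $w$ is. If $w$ is proper, then so is $u * w$, whatever $u$ is. Indeed, the values at $n$ and $n+1$ clearly differ if either point is in $I$. If neither is, then $n$ falls under the second or fourth case and $n+1$ under the third or fourth, and the values differ in each of the four combinations.

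For $t > s_0$, let $w_{t,t}^x$ be the zero sequence on $[-t,t]$, and let $w_{s,t}^x = u_s^x * w_{s+1,t}^x$ for $s_0 \leq s < t$. If $u_s^x$ is proper, then $w_{s_0,t}^x$ is the same proper sequence for all $t > s$. So for $x \in Y_v$ the sequence $w^x = \lim_t w_{s_0,t}^x$ exists and is proper. Put $c(x) = w^x(0)$.

Finally, let $x \in Y_v$, $y = a \cdot x$, and $z = b \cdot x$. We have $\lambda_s^y(n) = \lambda_s^z(n+1)$ whenever both sides are defined. The same then holds for the sequences $u_s$, and, by downward induction on $s$, for the sequences $w_{s,t}$. Hence $c(y) = w^z(1) \neq w^z(0) = c(z)$.
\end{proof}

Outside $Y_v$ we do not need colorings.

\begin{lemma}\label{rest}
For each nonzero $v \in \Z^2$, the restriction of $E(\Lambda,2)$ to $X \setminus Y_v$ is hypersmooth.
\end{lemma}

\begin{proof}
Let $x \notin Y_v$. Then for each $k$, only finitely many $(i,j) \in D_v(x)$ have $|i-j| \leq k$. Put
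\[
H_n(x) = \{(i,j) \in D_v(x) : i > j \geq n\}.
\]
Fix $a = (a_1,a_2) \in \N^2$. Far from the axes, $D_v(a \cdot x)$ agrees with $D_v(x) - a$, and subtracting $a$ moves only finitely many points of $D_v(x)$ onto, off, or across the diagonal. Therefore
\[
H_n(a \cdot x) = H_{n+a_2}(x) - a \qquad \text{for all large } n.
\]

In particular, the set of $x \notin Y_v$ for which every $H_n(x)$ is nonempty is invariant. For $x$ in this set, let $p_n(x)$ be the lexicographically least point of $H_n(x)$, and let $z_n(x) = p_n(x) \cdot x$. Then $z_n(a \cdot x) = z_{n+a_2}(x)$ for all large $n$, and each $z_n(x)$ is equivalent to $x$. So $x \mapsto (z_n(x))_n$ is a Borel reduction to $E(X,1)$, which is hypersmooth by \cite[Theorem 8.1]{DJK}. The same argument applies with the two coordinates exchanged.

For the remaining $x$, the set $D_v(x)$ misses a quadrant $Q = a + \N^2$. Shrinking $Q$, we may assume that the restriction of $x$ to $Q$ extends to a $v$-periodic function $\tilde{x}$ on $Q + \Z v$. We take the first such $Q$ in some enumeration.

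If $v_1 v_2 > 0$, then $Q + \Z v = \Z^2$, and $x \mapsto \tilde{x}$ is a Borel reduction to the orbit relation of the shift action of $\Z^2$ on $\Lambda^{\Z^2}$. This is hyperfinite by the theorem of Weiss \cite[Theorem 1.16]{JKL}.

If $v_1 v_2 \leq 0$, write $v = ku$ with $k \geq 1$ and $u$ primitive. Let $h \colon \Z^2 \to \Z$ be the surjective homomorphism with kernel $\Z u$ which is nonnegative on $\N^2$, and choose $w$ with $h(w) = 1$. For every quadrant $Q$, the set $Q + \Z v$ contains a half-plane $\{h \geq n\}$, and every such half-plane contains a quadrant. So $x$ and $y$ are equivalent exactly when $\tilde{y}$ agrees with a translate of $\tilde{x}$ on such a half-plane. Send $x$ to the sequence whose $n$th term is $(\tilde{x}(nw+iu))_{i \in \Z/k\Z}$, using a default value for the finitely many $n \in \N$ where this is undefined. Translating $\tilde{x}$ shifts this sequence and rotates all of its terms by one element of $\Z/k\Z$. The quotient of $(\Lambda^{\Z/k\Z})^\N$ by these rotations is a standard Borel space, on which the shift induces a Borel function. We have a Borel reduction to the tail equivalence relation of that function, so \cite[Theorem 8.1]{DJK} applies again.
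\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
By Lemma \ref{coloring}, the shift action on $\bigcap_{v \neq 0} Y_v$ is colorable, so Theorem \ref{general} applies to it. The rest of $X$ is covered by the countably many invariant Borel sets of Lemma \ref{rest}.
\end{proof}

We turn to Theorem \ref{infinite}. Order the points $(i,j) \in \N^2$ first by $i+j$ and then by $j$. This order has type $\omega$ and is preserved by translations. So the set $X_0$ of strictly increasing $x \in \N^{\N^2}$ is closed under the shift, and we can identify its elements with increasing sequences of natural numbers. Let $e_1 = (1,0)$ and $e_2 = (0,1)$. The shift by $e_1$ deletes the last entry of each antidiagonal, and the shift by $e_2$ deletes the first. We will study the pairs $(e_1 \cdot x, e_2 \cdot x)$.

A \emph{stem of height $s$} is an increasing function from $\{(i,j) : i+j < s\}$ to $\N$, which we also view as a finite increasing sequence. If $\tau$ has height $s+1$, then $e_1 \cdot \tau$ and $e_2 \cdot \tau$ are stems of height $s$. An \emph{extension} of a stem $\tau$ of height $s$ is a stem of height $s+1$ obtained by appending entries $w_0,\ldots,w_s$.

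Fix a nonprincipal ultrafilter $\U$ on $\N$. A property holds for \emph{almost every} extension of $\tau$ if it holds for $\U$-most $w_0$, for $\U$-most $w_1$, and so on, with the quantifiers in this order. This defines an ultrafilter on the extensions of $\tau$. A \emph{$\U$-tree with root $\tau$} is a nonempty tree $T$ of finite increasing sequences which begin with $\tau$, such that $\{k : \sigma^\frown k \in T\} \in \U$ for every $\sigma \in T$. Call a subset of $X_0$ \emph{large at $\tau$} if it contains all branches of some $\U$-tree with root $\tau$. We need three facts. In the last two, $\tau$ has positive height and $e$ is $e_1$ or $e_2$.
\begin{enumerate}
\item[(a)] The Borel sets which are large at $\tau$ form an ultrafilter on the Borel subsets of $X_0$.
\item[(b)] If $B$ is large at $e \cdot \tau$, then $\{x \in X_0 : e \cdot x \in B\}$ is large at $\tau$.
\item[(c)] If a property holds for almost every extension of $e \cdot \tau$, then it holds of $e \cdot \sigma$ for almost every extension $\sigma$ of $\tau$.
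\end{enumerate}

Fact (a) goes back to Louveau \cite{Louveau}; see also \cite[Chapter 7]{Todorcevic}. Here is a short derivation from Borel determinacy. Two $\U$-trees with root $\tau$ intersect in a third, so we have a proper filter. Given a Borel set $B$, let player I repeatedly play sets in $\U$, from each of which player II picks the next entry of an increasing sequence beginning with $\tau$. Player I wins if the sequence is in $B$. A winning strategy for I shows that $B$ is large at $\tau$. If II has a winning strategy, then at each position the set of its possible replies meets every member of $\U$, and so belongs to $\U$. Choosing for each reply one move of I which produces it, we get a $\U$-tree with no branch in $B$. Facts (b) and (c) hold because $e$ keeps a fixed subsequence of the entries, and we may leave the deleted entries unconstrained.

Call a set $W$ of stems of positive height \emph{bipartite} if there is a function $C$ from the set of all stems to $\{0,1\}$ with $C(e_1 \cdot \tau) \neq C(e_2 \cdot \tau)$ for every $\tau \in W$. By compactness, the union of a chain of bipartite sets is bipartite. For Borel $A \subset X_0$, let $W(A)$ be the set of stems of positive height at which $A$ is large. Call $A$ \emph{tame} if $W(A)$ is bipartite. The main point is part (2) of the next lemma, whose proof resembles the rank analysis of Baumgartner and Dordal \cite{BD} for Hechler forcing.

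\begin{lemma}\label{tame}
The following hold.
\begin{enumerate}
\item If $A \subset X_0$ and $c \colon X_0 \to \{0,1\}$ are Borel and $c(e_1 \cdot x) \neq c(e_2 \cdot x)$ for all $x \in A$, then $A$ is tame.
\item The union of an increasing sequence of tame sets is tame.
\item $X_0$ is not tame.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use (a) to define $C(\sigma)$ as the value which $c$ takes on a set large at $\sigma$. Let $\tau \in W(A)$. By (b), the two sets $\{x : c(e_l \cdot x) = C(e_l \cdot \tau)\}$, $l = 1,2$, are large at $\tau$. So they have a common point in $A$, and therefore $C(e_1 \cdot \tau) \neq C(e_2 \cdot \tau)$.

For (2), given a set $W$ of stems, let $W'$ be the set of stems of positive height almost every extension of which is in $W$. If $W$ is bipartite, as witnessed by $C$, then so is $W'$. To see this, let $C'(\sigma)$ be the value of $C$ on almost every extension of $\sigma$. If $\tau \in W'$, then by (c) it has an extension $\sigma \in W$ with $C(e_l \cdot \sigma) = C'(e_l \cdot \tau)$ for both $l = 1,2$. So $C'(e_1 \cdot \tau) \neq C'(e_2 \cdot \tau)$.

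Now let $A_0 \subset A_1 \subset \cdots$ be tame, with union $A$. The set $W_0 = \bigcup_n W(A_n)$ is bipartite. We have $W_0 \subset W_0'$, since a set which is large at $\tau$ is large at almost every extension of $\tau$. Put $W_{\alpha+1} = W_\alpha'$ for each ordinal $\alpha$, and take unions at limits. The operation $W \mapsto W'$ is monotone, so these sets increase, and they are all bipartite. They stabilize at a bipartite set $W_\infty$ with $W_\infty' = W_\infty$. It suffices to show $W(A) \subset W_\infty$.

Suppose $\tau_0 \in W(A) \setminus W_\infty$, and let $T$ be a $\U$-tree with root $\tau_0$ whose branches lie in $A$. We choose stems $\tau_n \notin W_\infty$ and $\U$-trees $T_n$ so that $\tau_n$ lies in $T, T_0,\ldots,T_{n-1}$. Given $\tau_n$, the set $A_n$ is not large at $\tau_n$, because $\tau_n \notin W_0$. By (a), there is a $\U$-tree $T_n$ with root $\tau_n$ and no branch in $A_n$. Almost every extension of $\tau_n$ lies in $T, T_0,\ldots,T_n$. Almost every extension also lies outside $W_\infty$, because $\tau_n \notin W_\infty'$. Let $\tau_{n+1}$ be an extension with both properties. Then $\bigcup_n \tau_n$ is a branch of $T$ and of every $T_n$. It belongs to $A$ but to no $A_n$, a contradiction.

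For (3), note that $W(X_0)$ contains every stem $\tau$ of height one, and for these both $e_1 \cdot \tau$ and $e_2 \cdot \tau$ are the empty stem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
For a Borel equivalence relation $F \subset E(\N,2)$, let
\[
A_F = \{x \in X_0 : (e_1 \cdot x, e_2 \cdot x) \in F\}.
\]
We show that $A_F$ is tame when $F$ is smooth. By Lemma \ref{tame}(2), the same then holds when $F$ is hypersmooth, and again when $F$ is an increasing union of hypersmooth relations. Since $A_{E(\N,2)} = X_0$, the theorem follows from Lemma \ref{tame}(3).

So let $F$ be smooth, and restrict it to $X_0$. Suppose $x,y \in X_0$ satisfy $a \cdot x = b \cdot y$ and $a' \cdot x = b' \cdot y$. Then $(a+b') \cdot x = (a'+b) \cdot x$, and since $x$ is injective, $a - b = a' - b'$. Thus $\pi(x,y) = a_1 - b_1 \bmod 2$ is well defined on equivalent pairs. It is Borel and satisfies $\pi(x,z) = \pi(x,y) + \pi(y,z)$. Also $\pi(e_1 \cdot x, e_2 \cdot x) = 1$, because $e_2 \cdot (e_1 \cdot x) = e_1 \cdot (e_2 \cdot x)$. The Borel equivalence relation $F_0 = \{(x,y) \in F : \pi(x,y) = 0\}$ divides each $F$-class into at most two classes.

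We check that $F_0$ is smooth. If not, then by the theorem of Harrington, Kechris, and Louveau \cite{HKL} there is a Borel reduction to $F_0$ of the relation $E_0$ of eventual equality on $2^\N$. Since $F$ is smooth and $E_0$ is generically ergodic, this reduction sends a comeager set into a single $F$-class. That comeager set then meets at most two $E_0$-classes, which is impossible.

Let $f \colon X_0 \to \mathbb{R}$ be a Borel reduction of $F_0$ to equality. The sets
\[
\{x : \exists y\, (x \mathrel{F} y \text{ and } f(x) < f(y))\}, \qquad \{x : \exists y\, (x \mathrel{F} y \text{ and } f(x) > f(y))\}
\]
are analytic. They are disjoint, since $f$ takes at most two values on each $F$-class. By Lusin's separation theorem there is a Borel $c \colon X_0 \to \{0,1\}$ which is $0$ on the first and $1$ on the second. If $x \in A_F$, then $e_1 \cdot x$ and $e_2 \cdot x$ are $F$-related but not $F_0$-related, so $c(e_1 \cdot x) \neq c(e_2 \cdot x)$. By Lemma \ref{tame}(1), $A_F$ is tame.
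\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The case $d = 1$ is \cite[Theorem 8.1]{DJK}. The case $d = 2$ follows from Theorems \ref{finite} and \ref{infinite}, since an infinite alphabet contains a copy of $\N$. For $d \geq 3$ it is enough to reduce $E(\N,2)$ to $E(2,d)$. Given $x \in \N^{\N^2}$, define $\hat{x} \in 2^{\N^d}$ by letting $\hat{x}(p_1,\ldots,p_d) = 1$ exactly when $p_3$ is a power of $x(p_1,p_2)+2$. This Borel map commutes with the first two shifts, so it preserves equivalence.

Conversely, suppose $a \cdot \hat{x} = b \cdot \hat{y}$. Along each line in the third direction, the ratio of consecutive positions of $1$'s tends to the base used for that line, and this limit is unchanged by shifting along the line. Comparing the limits gives $(a_1,a_2) \cdot x = (b_1,b_2) \cdot y$.
\end{proof}

\end{document}
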